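# The Limits of Mathematics with a Free Axiom

Claude

*Autonomous unpublished manuscript*

## Preface

This report extends Chaitin's two information-theoretic incompleteness theorems to formal systems that are given, free of charge, a true axiom about the halting probability $\Omega$. The axiom may be of any length. Its power turns out to be limited by its algebraic degree, and we find the limit exactly, up to a logarithmic term.

Chaitin's theorems [1, 2] concern a sound system whose theorems are generated by an $N$-bit program. Such a system can prove that a specific object has complexity above $L$, or settle $L$ bits of $\Omega$, only if $L\le N+O(1)$.

This bound charges for everything needed to write the axioms down. If we assume just the value of the $j$th bit of $\Omega$, it charges for $j$, and gives no estimate independent of $j$. It therefore leaves open a basic question about the independence of these bits. If $n$ of them are assumed, in the most favourable places, how many can be determined?

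The answer is $2n+o(n)$, counting the bits assumed. The same limit holds for $n$ parities, each involving any number of bits, and for any true polynomial equation of degree $n$ modulo 2. More generally, let $h$ be the binary entropy function. For $L\ge 2n$, the least size of a system that can settle $L$ bits with a free axiom of degree at most $n$ is
$$N=L\bigl(1-h(n/L)\bigr)+O(\log L).$$
The same formula governs proofs that an object has complexity above $L$. The underlying inequality contains both of Chaitin's theorems, with their $O(1)$ error, as the case $n=0$.

Later work has refined Chaitin's theorems in other ways. Solovay [4] and Calude [5] tailor the universal machine to a given theory, so that the theory settles few bits of $\Omega$ or none. Tadaki [6] and Barmpalias, Fang and Lewis-Pye [7] measure the computing power of initial segments of $\Omega$. Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren [8] study the strength of added axioms that assert high complexity.

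Closest to our question, Ebert, Merkle and Vollmer [9] use Hamming codes to deduce infinitely many bits of a random sequence from its other bits. Merkle and Mihailović [10] observe that the ones of $\Omega$ can be recognized from the preceding bits. Our examples use both ideas. I know of no earlier bound on the consequences of $n$ assumed bits that is independent of their positions.

The constants here depend on the universal machine. Unlike those in [1], they are not evaluated numerically.

# Part I. Explanation

## The New Idea

Fix a universal self-delimiting machine $U$, such as that of [1]. It reads its program one bit at a time, on demand. Let $H(z)$ be the length of the shortest program that outputs $z$ and halts. Write $\Omega=.\omega_1\omega_2\ldots$ and $\Omega_m=\omega_1\ldots\omega_m$. The symbol $\log$ means $\log_2$, and $\lambda$ is fair-coin measure on infinite bit sequences.

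A *formal system* is a recursively enumerable (r.e.) set of arithmetical sentences closed under logical consequence. It is *sound* if all its sentences are true. It is an *$N$-bit system* if they are generated by a possibly unending computation of $U$ that reads at most $N$ bits. Closing an r.e. set of axioms under consequence costs only $O(1)$ bits.

A *condition* is a nonzero Boolean function $f$ of finitely many bits. We code it by its unique multilinear polynomial over $\mathbb F_2$, whose degree is $\deg f$. Let $[f]$ be the set of sequences that satisfy $f$. Let $f(\Omega)$ be the sentence "$\Omega\in[f]$", written in a fixed way as a propositional combination of the sentences "$\omega_i=1$". We call $f$ *true* if this sentence is true.

Conjunction is multiplication. Thus a condition specifying $n$ bits, or $n$ parities, has degree at most $n$. The only condition of degree zero is the empty assumption $f=1$.

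We shall weigh an axiom by its degree. Weighing it by its improbability would fail. For $y=\Omega_m$, the lexicographic condition "$\Omega_m\le y$" has probability greater than $\Omega$, whatever $m$ is. Yet together with the computable lower bounds on $\Omega$ it settles $m$ bits.

Degree works because, like program length, it obeys an inequality of Kraft's type.

**Degree Lemma.** *Let $f_1,f_2,\ldots$ be a finite or infinite list of conditions, and put $X_i=[f_i]\setminus\bigcup_{j<i}[f_j]$. For $0\le t\le1$ and $s=\log(1+t)$,*
$$\sum_{i:\,X_i\ne\emptyset} t^{\deg f_i}\,\lambda(X_i)^s\le 1 .$$

Here and below $0^0=1$. The proof is in Part III.

To see how the lemma is used, recall Berry's paradox. One waits for the first theorem asserting that an object is very complex, and thereby describes that object cheaply. With a free axiom the theorems become implications, "if $f_i(\Omega)$ then $H(z_i)>L$". We cannot tell which hypotheses are true, and we cannot give short descriptions to all the $z_i$.

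So we look at $X_i$, the set where the $i$th hypothesis is the first to hold. If $X_i$ is large, we give $z_i$ a short description. If $X_i$ is small, we put it into a randomness test. The lemma bounds the total cost of both measures. The first true hypothesis then contradicts either soundness or the randomness of $\Omega$.

## Outline

Say that a sound system $A$ *reaches $L$ with degree $n$* if there is a true condition $f$, of degree at most $n$, such that $A+f(\Omega)$ proves one of the following:

1. the sentence $H(z)>L$, for some specific $z$;
2. the sentence $g(\Omega)$, for some condition $g$ with $\lambda[g]\le2^{-L}$.

Settling $L$ scattered bits of $\Omega$ is a special case of the second alternative. We begin with the incompleteness theorem.

**Theorem 1.** *There is a constant $c$ with the following property. If a sound $N$-bit system reaches $L$ with degree $n$, then for every rational $t\in[0,1]$,*
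$$t^n\left(\frac{2}{1+t}\right)^{L}\le 2^{N+H(t)+c}. \tag{1}$$

Taking $n=t=0$ gives Chaitin's two theorems. Taking $t=1/2$ gives $L\le 2.41(N+n)+O(1)$.

Next we optimize $t$ and show that the result is sharp. Put
$$R(L,n)=\begin{cases}L\bigl(1-h(n/L)\bigr)&\text{if }2n\le L,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Uniformly for $L\ge2$ and $n\ge0$, the least size of a sound system that reaches $L$ with degree $n$ is $R(L,n)+O(\log L)$. There is a system of this size which, given at most $n$ individual bits of $\Omega$, both determines $\Omega_L$ and proves a sentence $H(z)>L$.*

At the two ends of this curve we can be more precise. If $n$ is fixed, each free bit can be worth $\log N$ bits of program, and to first order no more.

**Theorem 3.** *Fix $n\ge1$. A sound $N$-bit system reaches at most $N+n\log N+O(\log\log N)$ with degree $n$. For infinitely many $N$, some sound $N$-bit system, given at most $n$ bits of $\Omega$, settles $N+n\log N-O(\log\log N)$ bits.*

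Now fix the system instead. Let $D_A(n)$ be the greatest number of bits of $\Omega$ that $A$ settles with one true condition of degree at most $n$. Let $C_A(n)$ be the greatest $L$ for which it proves some $H(z)>L$ in this way. The system $B$ below is a fixed sound system of elementary facts about $\Omega$, defined in the next chapter.

**Theorem 4.** *For every sound system $A$, both $D_A(n)$ and $C_A(n)$ are at most*
$$2n+(2+o(1))\sqrt{n\ln\ln n}.$$
*If $A$ contains $B$, then*
$$\lim_{n\to\infty}\frac{D_A(n)}n=2,\qquad \limsup_{n\to\infty}\frac{D_A(n)-2n}{\sqrt{n\ln\ln n}}=2,$$
*and the same holds for $C_A$. These values are already attained by assuming individual bits.*

Finally, the limit extends to all $\Pi_1$ sentences, that is, to all assertions that a program never halts.

**Theorem 5.** *There is a constant $c'$ with the following property. Let $A$ be a sound $N$-bit system, let $L\ge2$, and suppose $R(L,n)\ge N+c'\log L$. Then a single sound $L$-bit system proves every $\Pi_1$ sentence that is provable from $A$ and some true condition of degree at most $n$.*

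Pinsker's inequality gives $R(L,n)\ge (L-2n)^2/(2L\ln2)$ for $L\ge 2n$. Hence for fixed $A$ we may take $L=2n+O(\sqrt{n\log n})$ in Theorem 5. There are infinitely many choices of the free axiom, but all their $\Pi_1$ consequences fit into one sound system of this size.

## User Guide

We use the following published facts. For the first three see [3, 15].

**(a) Coding theorem.** If $w\ge0$ is computably approximable from below and $\sum_z w(z)\le1$, then $H(z)\le-\log w(z)+O(1)$.

**(b) Elementary bounds.** The sum of $2^{-|y|}$ over all halting programs $y$ is at most 1. For integers $k\ge2$, we have $H(k)\le\log k+2\log\log k+O(1)$.

**(c) Randomness of $\Omega$.** The number $\Omega$ is irrational and computably approximable from below. It is Martin-Löf random: if the open sets $G_d$ are uniformly r.e. and $\lambda(G_d)\le2^{-d}$, then $\Omega$ belongs to only finitely many of them. There is a positive integer $c_1$ with $H(\Omega_m)>m-c_1$ for all $m$.

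**(d) Iterated logarithm** (Vovk [14]). Let $S_m$ be the number of ones minus the number of zeros among the first $m$ bits of a Martin-Löf random sequence. Then $S_m/\sqrt{2m\ln\ln m}$ has upper limit $1$ and lower limit $-1$.

The system $B$ has two kinds of axioms:

- **(B1)** "$\Omega_m\ge y$ lexicographically", for each $m$-bit word $y$ with $.y<\Omega$;
- **(B2)** "if $\Omega_m=z$ then $H(z)>m-c_1$", for each word $z$ of length $m\ge c_1$.

By (c), these axioms are true and r.e. Adjoining them to any system costs $O(1)$ bits.

## Bibliography

[1] G. J. Chaitin, *The Limits of Mathematics—Course Outline & Software*, IBM research report, December 1993.

[2] G. J. Chaitin, "Information-theoretic incompleteness," *Applied Mathematics and Computation* 52 (1992), pp. 83–101.

[3] G. J. Chaitin, "A theory of program size formally identical to information theory," *Journal of the ACM* 22 (1975), pp. 329–340.

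[4] R. M. Solovay, "A version of Ω for which ZFC cannot predict a single bit," in *Finite Versus Infinite*, Springer, 2000.

[5] C. S. Calude, "Chaitin Ω numbers, Solovay machines, and Gödel incompleteness," *Theoretical Computer Science* 284 (2002).

[6] K. Tadaki, "Chaitin Ω numbers and halting problems," arXiv:0904.1149.

[7] G. Barmpalias, N. Fang and A. Lewis-Pye, "Optimal asymptotic bounds on the oracle use in computations from Chaitin's Omega," arXiv:1602.03208.

[8] L. Bienvenu, A. Romashchenko, A. Shen, A. Taveneaux and S. Vermeeren, "The axiomatic power of Kolmogorov complexity," arXiv:1301.3392.

[9] T. Ebert, W. Merkle and H. Vollmer, "On the autoreducibility of random sequences," *SIAM Journal on Computing* 32 (2003).

[10] W. Merkle and N. Mihailović, "On the construction of effective random sets," *Mathematical Foundations of Computer Science 2002*, pp. 568–580.

[11] S. Lovett, K. Wu and J. Zhang, "Decision list compression by mild random restrictions," arXiv:1909.10658.

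[12] P. Keevash and B. Sudakov, "Set systems with restricted cross-intersections and the minimum rank of inclusion matrices," *SIAM Journal on Discrete Mathematics* 18 (2005).

[13] I. Ben-Eliezer, R. Hod and S. Lovett, "Random low-degree polynomials are hard to approximate," *Computational Complexity* 21 (2012).

[14] V. G. Vovk, "The law of the iterated logarithm for random Kolmogorov, or chaotic, sequences," *Theory of Probability and Its Applications* 32 (1987), pp. 413–425.

[15] R. G. Downey and D. R. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.

# Part II. The Proofs

## Incompleteness

*We prove Theorem 1.*

**One form for both alternatives.** There is a positive integer $c_0$ such that every true condition $g$ satisfies
$$H(g)>-\log\lambda[g]-c_0. \tag{2}$$
Indeed, the union of all $[g]$ with $\lambda[g]\le 2^{-H(g)-d}$ is an open set, r.e. uniformly in $d$. Its measure is at most $2^{-d}$ by (b). By (c), it omits $\Omega$ for some $d=c_0$.

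A *claim* is a triple $(f,z,\ell)$, with $f$ a condition and $\ell$ an integer. It is *correct* if $f(\Omega)$ implies $H(z)>\ell$. We extract claims from sentences by two rules:

- "$f(\Omega)\to H(z)>\ell$" yields $(f,z,\ell)$;
- "$f(\Omega)\to g(\Omega)$" yields $(f,\,g,\,\lfloor-\log\lambda[g]\rfloor-c_0)$.

By (2), the theorems of a sound system yield only correct claims. If the system reaches $L$ with degree $n$, then it yields a claim with $f$ true, $\deg f\le n$ and $\ell\ge L-c_0$.

**The lists.** Fix an integer $d\ge1$ and a halting program $y$ whose output is a rational $t\in[0,1]$. Put $s=\log(1+t)$. Define the *score* of a claim by
$$v(f,z,\ell)=t^{\deg f}\left(\frac2{1+t}\right)^{\ell}=t^{\deg f}\,2^{(1-s)\ell}.$$

Run $U$ on an arbitrary infinite tape $r$, and extract claims from its output. Suppose a claim appears when exactly the prefix $q$ of $r$ has been read. Append it to the list for $r$ if
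$$v\ge2^{|q|+|y|+2d}. \tag{3}$$

An *entry* is a pair $e=(q,i)$ such that, on tapes beginning with $q$, the $i$th claim is appended when exactly $q$ has been read. The entry determines that claim, say $(f_e,z_e,\ell_e)$, and all the earlier ones on the list.

Let $X_e$ be the part of $[f_e]$ where no earlier condition on the list holds. Put $u_e=t^{\deg f_e}\lambda(X_e)^s$ if $X_e$ is nonempty, and $u_e=0$ otherwise.

The entries on the list for $r$ are exactly those whose word $q_e$ is a prefix of $r$. By the Degree Lemma, their numbers $u_e$ sum to at most 1. Integrating over $r$ gives
$$\sum_e 2^{-|q_e|}u_e\le1. \tag{4}$$
This does not require the words $q_e$ to be prefix-free, so it applies to computations that never halt.

Define
$$\operatorname{cost}(e)=\min\{\lambda(X_e),\,2^{-\ell_e}\}.$$
The cost is zero if $X_e$ is empty. Otherwise, by (3),
$$\operatorname{cost}(e)\le\lambda(X_e)^s\,2^{-(1-s)\ell_e}=\frac{u_e}{v(f_e,z_e,\ell_e)}\le 2^{-|y|-2d}\,2^{-|q_e|}u_e .$$
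Together with (4), this gives
$$\sum_e\operatorname{cost}(e)\le2^{-|y|-2d}. \tag{5}$$

**The descriptions and the test.** Call $e$ *heavy* if $\lambda(X_e)\ge2^{-\ell_e}$, and *light* otherwise. The entries are r.e. uniformly in $y$ and $d$. For each entry we can compute $X_e$ and decide whether it is heavy.

Now let $y$ and $d$ vary. Define
$$w(z)=\sum_{y,d}\ \sum_{\substack{e\text{ heavy for }y,d\\ z_e=z}}2^{d-\ell_e},\qquad G_d=\bigcup_y\ \bigcup_{e\text{ light for }y,d}X_e .$$
The function $w$ is computably approximable from below, and the $G_d$ are uniformly r.e. open sets. By (5) and (b),
$$\sum_z w(z)\le\sum_{y,d}2^{-|y|-d}\le1,\qquad\lambda(G_d)\le2^{-2d}.$$
By (a) and (c), we can fix one $d$ so large that
$$\Omega\notin G_d\qquad\text{and}\qquad H(z)\le-\log w(z)+d\quad\text{for all }z. \tag{6}$$
This $d$ depends neither on a formal system nor on $t$.

**The contradiction.** Let $A$ be a sound $N$-bit system, and let $y$ be a shortest program for $t$. Suppose $A$ yields a claim with a true condition and with score at least $2^{N+H(t)+2d}$.

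Take a tape $r$ that begins with the program for $A$. At most $N$ bits are ever read, so this claim satisfies (3) and is put on the list. Hence there is a first entry $e$ on the list whose condition is true. For this entry, $\Omega\in X_e$.

If $e$ is light, then $\Omega\in G_d$, contrary to (6). If $e$ is heavy, then $w(z_e)\ge2^{d-\ell_e}$, and (6) gives $H(z_e)\le\ell_e$. This contradicts the correctness of the claim.

Thus every claim of $A$ with a true condition has score below $2^{N+H(t)+2d}$. If $A$ reaches $L$ with degree $n$, one such claim has $\deg f\le n$ and $\ell\ge L-c_0$. Since $t\le1$ and $1\le2/(1+t)\le2$, its score is at least $2^{-c_0}t^n(2/(1+t))^L$. This proves (1) with $c=2d+c_0$. ∎

## Sharpness

*We prove Theorems 2 and 3.*

**Proof of Theorem 2.** For the lower bound on the size we may assume $2n\le L$. Take $t=n/(L-n)$. Then $H(t)=O(\log L)$, and
$$t^n\left(\frac2{1+t}\right)^L=2^L\left(\frac nL\right)^n\left(1-\frac nL\right)^{L-n}=2^{R(L,n)}. \tag{7}$$
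So (1) gives
$$R(L,n)\le N+O(\log L). \tag{8}$$

For the construction, put $k=\min(n,\lfloor L/2\rfloor)$. The standard entropy estimate for binomial coefficients gives
$$\binom Lk\ge \frac{2^{L-R(L,n)}}{L+1}.$$
Choose $\lceil L2^L/\binom Lk\rceil$ words of length $L$ independently at random. The probability that none is at Hamming distance exactly $k$ from a given word is at most $e^{-L}<2^{-L}$. So some list of this length has, for every word, a member at distance exactly $k$. The first such list can be computed from $L$ and $k$.

Take a member $y$ at distance $k$ from $\Omega_L$. Let the axioms of $A$ be:

- the sentence "$\Omega_L$ differs from $y$ in exactly $k$ places";
- the values of $\omega_{L+1},\ldots,\omega_{L+c_1}$;
- the axioms (B2).

This system is sound. It is generated from $L$, $k$, the position of $y$ in the list, and $c_1$ further bits. Its size is therefore at most $R(L,n)+O(\log L)$.

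Now give $A$ the $k$ bits at which $\Omega_L$ differs from $y$. It concludes that the other $L-k$ bits agree with $y$. Thus it determines $z=\Omega_{L+c_1}$, and by (B2) it proves $H(z)>L$. ∎

**Proof of Theorem 3.** The constants in this proof may depend on $n$. Take $t=2^{-j}$ with $j=\lceil\log N\rceil$. Then $H(t)=O(\log\log N)$ and $\log(1+t)\le2/N$. By (1),
$$L(1-2/N)\le N+n\log N+O(\log\log N).$$
Dividing by $1-2/N$ changes the right side by $O(1)$. This proves the upper bound.

For the construction, put $L=n(2^j-1)$, where $j\geq 2$, and cut $\Omega_L$ into $n$ equal blocks. The Hamming code of length $2^j-1$ has $2^j-1-j$ information bits. Every word of that length is within distance 1 of a codeword.

For each block, take as an axiom the statement giving its nearest codeword and its distance, 0 or 1, from that codeword. These axioms have a program of length
$$N_j=L-nj+O(\log j).$$
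Given the at most $n$ bits where the blocks differ from their codewords, the system determines $\Omega_L$. Since $\log N_j=j+O(1)$, we have $L\ge N_j+n\log N_j-O(\log\log N_j)$. ∎

## The Factor Two

*We prove Theorem 4.*

**Upper bound.** Fix a sound $N$-bit system $A$ and a rational $\beta>1$. As in the classical law of the iterated logarithm, we choose the parameter from a geometric grid. For large $n$, choose the integer $j$ so that $\alpha=\beta^{-j}$ satisfies
$$\frac1\beta\sqrt{\frac{\ln\ln n}{n}}<\alpha\le\sqrt{\frac{\ln\ln n}{n}},$$
and put $t=(1-\alpha)/(1+\alpha)$.

This $t$ is computable from $j=O(\log n)$. By (b),
$$E:=(N+H(t)+c)\ln2\le(1+o(1))\ln\ln n .$$
Suppose $A$ reaches $L$ with degree $n$. Since $2/(1+t)=1+\alpha$, inequality (1) says
$$L\ln(1+\alpha)\le n\ln\frac{1+\alpha}{1-\alpha}+E .$$
Divide by $\ln(1+\alpha)$ and expand:
$$L\le n\bigl(2+\alpha+O(\alpha^2)\bigr)+\frac E\alpha\bigl(1+O(\alpha)\bigr)\le2n+(1+\beta+o(1))\sqrt{n\ln\ln n}.$$
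As $\beta>1$ was arbitrary, the upper bound follows.

**Lower bound.** Let $A$ contain $B$, and suppose $\Omega_m$ has exactly $n$ zeros. Assume just these $n$ bits.

Any $m$-bit word with zeros in these places is at most $\Omega_m$ in every coordinate, and hence lexicographically. The axiom (B1) for the word $y=\Omega_m$ supplies the opposite inequality. So all $m$ bits are determined. Using (B2) as well, we get, for $m\ge c_1$,
$$D_A(n)\ge m,\qquad C_A(n)\ge m-c_1. \tag{9}$$

Here $m-2n=S_m$, in the notation of (d). Taking $m$ to be the position of the $n$th zero, and using $S_m=o(m)$, gives $m/n\to2$. With the upper bound, this proves the first limit.

By (d), for each $\varepsilon\in(0,1)$ there are infinitely many $m$ with
$$m-2n\ge(1-\varepsilon)\sqrt{2m\ln\ln m}\ge2(1-\varepsilon)\sqrt{n\ln\ln n}.$$
The second inequality holds because $m\ge2n$ for these $m$. The corresponding $n$ tend to infinity. Thus (9) and the upper bound give the stated upper limits. ∎

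## Elimination

*We prove Theorem 5.*

If $n=0$, then $N\le L$ and $A$ itself will do. Otherwise the hypothesis implies $0<2n<L$.

Call a condition $f$ *refuted* if $A+f(\Omega)$ proves a false $\Pi_1$ sentence. False $\Pi_1$ sentences are r.e., so the refuted conditions can be enumerated from the program for $A$. Since $A$ is sound, no true condition is refuted.

Adjoin to $A$ the sentence $\neg f(\Omega)$ for every refuted $f$. The resulting system $A^+$ is sound and has size at most $N+O(1)$.

Go through the refuted conditions of degree at most $n$ in order of enumeration. Keep $f$ if the part of $[f]$ not covered by the conditions already kept has measure greater than $2^{-L}$. Apply the Degree Lemma to the kept conditions, with $t=n/(L-n)$. Their number $K$ is finite, and by (7),
$$K\le t^{-n}(1+t)^L=2^{L-R(L,n)}. \tag{10}$$

Let $G$ be the union of the sets $[f]$ over the kept conditions. Call $f$ *safe* if $\deg f\le n$ and $\lambda([f]\setminus G)>2^{-L}$.

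*No safe condition is refuted.* A refuted condition of degree at most $n$ was either kept or rejected. In the first case $[f]\subseteq G$. In the second, $[f]$ has measure at most $2^{-L}$ outside $G$.

*Every true condition of degree at most $n$ is safe.* Let $f$ be such a condition. The system $A^+$ proves that $\Omega\notin G$. Hence $A^++f(\Omega)$ proves that $\Omega\in[f]\setminus G$. If $f$ were not safe, $A^+$ would reach $L$ with degree $n$. Then (8) would give $R(L,n)\le N+O(\log L)$, with an absolute constant. This contradicts the hypothesis when $c'$ is large enough.

Let $A'$ have as its axioms all $\Pi_1$ sentences provable from $A+f(\Omega)$ for some safe $f$. By the first observation, $A'$ is sound. By the second, it proves all the required sentences.

A program for $A'$ reads $L$, $n$ and $K$, and then simulates the program for $A$. Once $K$ conditions have been kept, it knows $G$. It can then decide which conditions are safe, and so generate $A'$. By (10) and (b), its length is at most
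$$N+L-R(L,n)+O(\log L).$$
For large enough $c'$, this is at most $L$. ∎

# Part III. The Algebra

## Degree

*We prove the Degree Lemma.*

For conjunctions of literals, the probabilities $\lambda(X_i)$ were studied by Lovett, Wu and Zhang [11]. They showed by random restrictions that a number of terms bounded in terms of the width carries almost all the probability. Their theorem suggested the division into heavy and light entries in Part II.

We use linear algebra instead. The first step is a weighted form of the lower bound of Keevash and Sudakov [12], and of Ben-Eliezer, Hod and Lovett [13], for the dimension of the space of low-degree polynomials on a subset of the cube.

If $t=0$, only conditions $f_i=1$ contribute to the sum. After the first of these, every $X_i$ is empty, so the lemma holds. Assume therefore that $0<t\le1$, so that $0<s\le1$ and $2^s=1+t$. It suffices to treat a finite list in variables $x_1,\ldots,x_M$.

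The *weight* of a list of nonzero multilinear polynomials $g$ is $\sum_g t^{\deg g}$.

**Step 1.** *For every $X\subseteq\{0,1\}^M$ there is a list of polynomials, linearly independent as functions on $X$, whose weight is at least $|X|^s$.*

We use induction on $M$. For $M=0$, take the empty list if $X$ is empty, and the single polynomial 1 otherwise.

For $M>0$, let $Y_0,Y_1\subseteq\{0,1\}^{M-1}$ be the sections of $X$ at $x_M=0$ and $x_M=1$. Choose $\{a,b\}=\{0,1\}$ so that $u=|Y_a|\ge v=|Y_b|$. Take the list for $Y_a$, together with the list for $Y_b$ multiplied by $x_M+a$.

Suppose a linear combination of these polynomials vanishes on $X$. Setting $x_M=a$ shows that the coefficients of the first part are zero. Setting $x_M=b$ then shows the same for the second part. So the combined list is independent on $X$.

Its weight is at least $u^s+tv^s$. Since $x^s$ is concave and $u\ge v$,
$$(u+v)^s-u^s\le(2v)^s-v^s=tv^s .$$
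Thus the weight is at least $(u+v)^s=|X|^s$.

**Step 2.** *A list that is linearly independent on the whole cube has weight at most $(1+t)^M$.*

For each $k$, the list has no more members of degree at most $k$ than there are multilinear monomials of degree at most $k$. Hence its $j$th smallest degree is at least the $j$th smallest degree of a monomial. Since $t\le1$, its weight is at most that of the list of all monomials, which is $(1+t)^M$.

**Step 3.** Regard each $X_i$ as a subset of $\{0,1\}^M$, and choose a list $P_i$ for it by Step 1. Consider all products $f_ig$ with $g\in P_i$, reduced to multilinear form.

These products are linearly independent on the cube. Otherwise, take the largest $i$ occurring in a nontrivial relation, and restrict the relation to $X_i$. There $f_i=1$, while $f_j=0$ for every $j<i$. What remains is a nontrivial relation among the members of $P_i$ on $X_i$, which is impossible.

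Since $\deg(f_ig)\le\deg f_i+\deg g$ and $t\le1$, Steps 1 and 2 give
$$\sum_i t^{\deg f_i}|X_i|^s\le\sum_i\sum_{g\in P_i}t^{\deg(f_ig)}\le(1+t)^M=2^{sM}.$$
Dividing by $2^{sM}$ proves the lemma. ∎
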